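\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\loops}{\operatorname{loops}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\so}{\mathsf{o}}

\begin{document}

\title[Counting spanning hypertrees and meanders]{Counting spanning
hypertrees and meanders in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cori and Hetyei gave a deletion-contraction recursion for the spanning
hypertrees of a hypermap, and identified meanders and semimeanders with
the spanning hypertrees of two planar families. Their recursion takes
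exponential time, as do the known algorithms for meanders. We count the
spanning hypertrees of any planar hypermap on $n$ points in time
$2^{O(\sqrt{n\log n})}$, and the meanders and semimeanders of order $n$
in time $2^{O(\sqrt n)}$. Both bounds follow from a general algorithm
for the scalar product of two context-free series.

We also prove that counting spanning hypertrees is \#P-complete for
planar hypermaps whose hyperedges have length at most three. With long
hyperedges, a planar hypermap on $O(N^2/\log N)$ points can count the
solutions of a Boolean formula of size $N$ modulo a prime.
\end{abstract}

\maketitle

\section*{Introduction}

A {\em hypermap} is a pair of permutations describing a hypergraph drawn
on an oriented surface. Its {\em spanning hypertrees}, which go back to
Cori and Penaud~\cite{Cori-Penaud} and Mach\`\i~\cite{Machi}, arise by
cutting the hyperedges into noncrossing pieces so that a tree remains.
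In a map these are the ordinary spanning trees, and a determinant counts
them. For hypermaps, Cori and Hetyei gave a deletion-contraction
recursion~\cite[Theorem~5.4]{CH}, which they later extended to a Whitney
polynomial~\cite{CH-Whitney} and worked out for short
hyperedges~\cite{CH-short}. They also showed that semimeanders and
meanders are the spanning hypertrees of two families of planar
hypermaps~\cite[Theorems~6.2 and~6.4]{CH}.

Carried to the end, the recursion produces the hypertrees one by one and
takes exponential time. For meanders of order $n$ the fastest method we
know of is Jensen's transfer matrix algorithm~\cite{Jensen}, whose cost
is estimated at $2.5^n$. To our knowledge no subexponential algorithm
was available for either problem. We prove the following.
\begin{itemize}
\item Theorem~\ref{thm:meanders}, which counts the meanders and the
  semimeanders of order $n$, and the corresponding systems with any
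  number of loops, in time $2^{O(\sqrt n)}$.
\item Theorem~\ref{thm:whitney}, which computes the number of spanning
  hypertrees, and the whole Whitney polynomial, of any planar hypermap
  on $n$ points in time $2^{O(\sqrt{n\log n})}$.
\item Theorems~\ref{thm:tiles} and~\ref{thm:pairing}, from which both
  bounds follow. The first sums local weights over all planar diagrams
  of a given size. The second computes the scalar product of two
  context-free series on the words of a given length.
\item Theorem~\ref{thm:sharpP}, which shows that counting spanning
  hypertrees is \#P-complete for planar hypermaps with hyperedges of
  length at most three. This count is the value of the Whitney
  polynomial at $(0,0)$, a point left out of the hardness statement
  in~\cite{CH-Whitney}.
\item Theorem~\ref{thm:encoding}, which encodes a $3$-CNF formula of
  size $N$ in a planar hypermap on $O(N^2/\log N)$ points. Replacing $O$
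  by $o$ in Theorem~\ref{thm:whitney} would therefore allow us to count
  satisfying assignments modulo $5$ in time $2^{o(N)}$.
\end{itemize}

For a single plane graph, running times of the form $2^{O(\sqrt n)}$ are
familiar, for instance for the Tutte polynomial~\cite{SIT}. Our
difficulty is that we sum over exponentially many plane graphs. Each has
small separators, but they lie in different places, and each graph must
be counted exactly once. The closest earlier works are those of Marx and
Miltzow~\cite{MM} on triangulations of a point set and of
Zbarsky~\cite{Zbarsky} on self-avoiding walks, which overcome this
difficulty in geometric settings. Like them we cut at thin layers, in
the manner of Baker~\cite{Baker}. We never select a separator, however.
We describe a few consecutive layers by a context-free grammar, and
after each layer we overwrite its values on the short words.

Our paper has six sections. Section~\ref{sec:prelim} recalls hypermaps,
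meanders and context-free series. Section~\ref{sec:tiles} contains the
layer algorithm, Section~\ref{sec:pairing} applies it to pairs of
series, and Section~\ref{sec:count} to meanders and hypermaps. The last
two sections are independent of these three. Section~\ref{sec:networks}
proves \#P-completeness, and Section~\ref{sec:long} shows how long
hyperedges save a logarithmic factor in the reduction. It ends with the
questions we leave open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Hypermaps and hypertrees}

We follow the conventions of~\cite{CH}. A hypermap $(\sigma,\alpha)$ is
a pair of permutations of $n$ points generating a transitive group. The
cycles of $\sigma$, $\alpha$ and $\alpha^{-1}\sigma$ are its {\em
vertices}, {\em hyperedges} and {\em faces}. Writing $z$ for the number
of cycles, its genus is given by
\begin{equation}
\label{eq:genus}
n+2-2g(\sigma,\alpha)=z(\sigma)+z(\alpha)+z(\alpha^{-1}\sigma),
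\end{equation}
and it is {\em planar} if the genus is zero. We write $\beta\leq\alpha$,
and say that $\beta$ {\em refines} $\alpha$, if $\beta$ is obtained by
replacing each cycle of $\alpha$ with a noncrossing partition of that
cycle, the parts inheriting the cyclic order. Then $(\sigma,\beta)$ is a
{\em spanning hypertree} if it is a planar hypermap with one face.
Equivalently, the bipartite graph in which each point joins its cycle of
$\sigma$ to its cycle of $\beta$ is a tree. The {\em Whitney
polynomial}~\cite{CH-Whitney} is
$$
R(\sigma,\alpha;u,v)=\sum_{\beta\leq\alpha}
u^{\kappa(\sigma,\beta)-1}\,v^{\kappa(\sigma,\beta)+n-z(\beta)-z(\sigma)},
$$
where $\kappa(\sigma,\beta)$ is the number of orbits of
$\langle\sigma,\beta\rangle$. Its constant term counts the spanning
hypertrees.

\begin{proposition}
\label{prop:line}
The points of a planar hypermap may be renumbered, in polynomial time,
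so that $\sigma$ and $\alpha$ both refine $(1,2,\ldots,n)$.
\end{proposition}
\begin{proof}
In genus zero, Mach\`\i's theorem~\cite{Machi}, in the form
of~\cite[Theorem~2.1]{CH}, says that $\theta\mapsto\sigma\theta$ maps
the spanning hypertrees $(\sigma^{-1},\theta)$ of
$(\sigma^{-1},\sigma^{-1}\alpha)$ bijectively onto the circular
permutations $\zeta$ with $g(\sigma,\zeta)=g(\alpha,\zeta)=0$. One such
$\theta$ is found by repeatedly splitting a hyperedge so as to merge two
faces~\cite[Section~3]{CH}. Number the points along $\zeta$.
\end{proof}

\subsection{Meanders and semimeanders}

An {\em arch system} of order $n$ is a noncrossing perfect matching of
$\{1,\ldots,2n\}$. Drawing an arch system $P$ above a line and an arch
system $Q$ below it gives a number $\loops(P,Q)$ of closed curves. Let
$M_n^{(k)}$ be the number of pairs $(P,Q)$ with $k$ loops. Let
$\overline M_n^{(k)}$ count those in which $Q$ is the {\em rainbow},
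matching each $i$ with $2n+1-i$. For $k=1$ these are the numbers of
meanders and of semimeanders of order $n$, see~\cite{DGG}.

\subsection{Context-free series}

Let $R$ be a commutative ring and $A$ a finite alphabet with at least
two letters. A {\em series} is a function $f\colon A^*\to R$, viewed as
a formal sum of words. Series are multiplied by concatenation. The empty
word is $\varepsilon$. Our algorithms use no division.

\begin{definition}
A {\em system of size $K$} is a list of series $f_1,\ldots,f_K$, given
by constants $\kappa_i,\kappa_{ijak}\in R$ through the equations
\begin{equation}
\label{eq:system}
f_i=\kappa_i+\sum_{j,k}\sum_{a\in A}\kappa_{ijak}\,f_j\,a\,f_k .
\end{equation}
\end{definition}

This is a weighted context-free grammar in a convenient normal form,
see~\cite{Salomaa} for background. Treating the factors of a word $w$ in
order of length, we obtain all $f_i(w)$ with a number of ring operations
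polynomial in $K$, $|A|$ and $|w|$. We may adjoin to a system the series
$1$, a product $f_jaf_k$, or a linear combination of its members, each
time increasing the size by one. In particular, adjoining all words of
length at most $L$ lets us change the values of a member on these words,
at the price of adding $|A|^{O(L)}$ to the size.

The next lemma is a quantitative form of the classical closure of
context-free languages under inverse morphisms.

\begin{lemma}
\label{lem:morphism}
Let $h\colon C^*\to A^*$ be a morphism sending each letter to a word of
length at most $\lambda$, where $\lambda\geq1$. From a system
$f_1,\ldots,f_K$ over $A$ we may construct a system of size
$K|A|^{O(\lambda)}$ over $C$ containing all series
$$
f_i^{p,q}(v)=f_i(p\,h(v)\,q),\qquad p,q\in A^*,\quad |p|,|q|\leq\lambda .
$$
This takes $(K|C||A|^\lambda)^{O(1)}$ ring operations.
\end{lemma}
\begin{proof}
Let $e$ be the sum of all words $v$ with $h(v)=\varepsilon$. It
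satisfies $e=1+\sum_{h(\theta)=\varepsilon}e\,\theta$, where $\theta$
runs over $C$. Apply~\eqref{eq:system} to $p\,h(v)\,q$. The middle
letter $a$ lies in $p$, in $q$, or in the image of a letter of $v$.
Hence $f_i^{p,q}$ equals
$$
\sum_{j,a,k}\kappa_{ijak}\Bigl(
\sum_{p=p'ap''}f_j(p')f_k^{p'',q}
+\sum_{q=q'aq''}f_j^{p,q'}f_k(q'')
+\sum_{h(\theta)=q'ap'}f_j^{p,q'}\,\theta\,f_k^{p',q}\Bigr),
$$
plus $\kappa_ie$ when $p=q=\varepsilon$. The series in the first two
inner sums have a smaller value of $|p|+|q|$. By induction on $|p|+|q|$
we may replace them, and $e$, by their own equations. This gives
equations of the form~\eqref{eq:system}.
\end{proof}

\section{Planar diagrams, one layer at a time}
\label{sec:tiles}

\begin{definition}
A {\em tile set} consists of a finite set $\Gamma$ of {\em colors}, a
finite set $A$ of {\em letters}, and the following data.
\begin{enumerate}
\item Each color $c$ has a weight $\nu(c)\in R$.
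\item Each letter $a$ has a left color $\ell(a)$, a right color $r(a)$,
  and a reverse $\bar a$, where $\bar{\bar a}=a$ and $\ell(\bar a)=r(a)$.
\item Each cyclic sequence of one to four letters has a weight
  $\tau\in R$.
\end{enumerate}
Its {\em size} is $s=|\Gamma|+|A|\geq2$.
\end{definition}

A {\em diagram} is a finite graph drawn without crossings in the closed
upper half-plane, considered up to isotopy. Loops and multiple edges are
allowed, and every component must reach the boundary line. The vertices
on the line have degree one. The other vertices, called {\em tiles},
have degrees between one and four. Each face carries a color. Each
oriented edge carries a letter $a$, with $\ell(a)$ and $r(a)$ the colors
on its left and right, and the opposite orientation carries $\bar a$.
The weight of a diagram is the product of $\nu$ over its faces and of
$x\tau$ over its tiles. Here $x$ is a variable, and $\tau$ is evaluated
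on the edges leaving the tile, in clockwise order.

The {\em boundary word} of a diagram is $ca_1\cdots a_k$, where $c$ is
the color of the unbounded face and $a_1,\ldots,a_k$ are the letters of
the edges leaving the line, from left to right. We call $k$ its {\em
perimeter}. A boundary word is always {\em closed}, meaning that
$c=\ell(a_1)$, $r(a_i)=\ell(a_{i+1})$ and $r(a_k)=c$. Let
$Z(w)\in R[[x]]$ be the total weight of the diagrams with boundary word
$w$. In particular $Z(c)=\nu(c)$.

\begin{theorem}
\label{thm:tiles}
For a tile set of size $s$ and $m\geq1$, the values $Z(w)$ modulo
$x^{m+1}$, for all closed words of perimeter at most $3\sqrt m$, may be
computed with $s^{O(\sqrt m)}$ operations in $R$.
\end{theorem}

We first decompose diagrams. This is Tutte's removal of the root edge,
performed at all boundary edges at once. Call an edge a {\em leg} if it
has an end on the line. The {\em layer} of a diagram consists of its
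legs, the tiles incident to them, and a short {\em stub} of each other
half-edge at these tiles, all with their letters. The components of the
layer are its {\em blocks}. A block is an arch with both feet on the
line, or a single tile with at least one leg and at most three stubs.

Remove a thin neighborhood of the line and of the layer. What remains is
one unbounded {\em hole}, and one further hole between any two
consecutive feet of a block. Each hole is simply connected and contains
a diagram attached to the stubs. Conversely, filling the holes of a
layer with any diagrams having the right boundary words gives a diagram
with that layer. Every face of the whole diagram corresponds to exactly
one face in exactly one hole, so the weights multiply.

The {\em type} $\theta$ of a block records whether it is an arch, and
also:
\begin{itemize}
\item the letters $a_1,\ldots,a_k$ at its feet;
\item the word $h(\theta)$ on the stubs pointing into the hole above it;
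\item the words $u_1,\ldots,u_{k-1}$ on the stubs pointing into the
  holes between its feet.
\end{itemize}
Stubs are oriented away from their tile and are read with the hole on
the left. We admit only types in which the two edges at each corner
agree on its color, and $a_2=\bar a_1$ for an arch. The weight
$\wt(\theta)$ is $1$ for an arch and $x\tau$ for a tile. The set $C$ of
types has $s^{O(1)}$ elements.

If the outermost blocks have types $\theta_1,\ldots,\theta_j$, then the
unbounded hole has the boundary word $c\,h(\theta_1\cdots\theta_j)$.
Likewise, the hole between the feet $i$ and $i+1$ of a block has the
word $p_i\,h(\theta_1\cdots\theta_j)$, where $p_i=\ell(a_{i+1})u_i$ and
$\theta_1,\ldots,\theta_j$ are the outermost blocks standing between
these feet. All these words are closed if $ca_1a_2\cdots$, the word of
the layer itself, is closed.

For a series $Y$ over $\Gamma\cup A$, with coefficients in
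$R[x]/(x^{m+1})$, put
\begin{equation}
\label{eq:F}
F(Y)(cw)=\sum_{\text{layers on }w}\ \prod_{\text{blocks}}\wt(\theta)
\prod_{\text{holes}}Y(\text{word of the hole})
\end{equation}
for $c\in\Gamma$ and $w\in A^*$, and let $F(Y)$ vanish on other words.
The decomposition shows that $Z=F(Z)$ on closed words. The point of the
next lemma is that the size grows only linearly in $K$.

\begin{lemma}
\label{lem:layer}
From a system of size $K$ containing $Y$ we may construct, with
$(Ks)^{O(1)}$ ring operations, a system of size $Ks^{O(1)}$ containing
$F(Y)$.
\end{lemma}
\begin{proof}
For a word $p$ of length at most four, define $G_p(w)$
by~\eqref{eq:F}, with the prefix $p$ in place of $c$ in the word of the
unbounded hole. Splitting a layer into its outermost blocks gives
\begin{align*}
G_p&=\sum_{\theta_1\cdots\theta_j\in C^*}
Y\bigl(p\,h(\theta_1\cdots\theta_j)\bigr)\,L_{\theta_1}\cdots L_{\theta_j},
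\qquad\text{where}\\
L_\theta&=\wt(\theta)\,a_1G_{p_1}a_2\cdots a_{k-1}G_{p_{k-1}}a_k .
\end{align*}
Lemma~\ref{lem:morphism}, with $\lambda=4$, gives a system
$g_1,\ldots,g_{K'}$ over $C$, of size $K'=Ks^{O(1)}$, containing all
series $v\mapsto Y(p\,h(v))$. No $L_\theta$ has a constant term, so we
may substitute $L_\theta$ for $\theta$. The resulting series $\hat g_i$
include all the $G_p$, and they satisfy
$$
\hat g_i=\kappa_i+\sum_{j,\theta,l}\kappa_{ij\theta l}\,
\hat g_j\,L_\theta\,\hat g_l .
$$
Adjoin the partial products $\hat g_j\,a_1G_{p_1}\cdots a_tG_{p_t}$ for
all $j$, all $\theta$ and $1\leq t<k$. There are at most $3K'|C|$ of
them, and all equations now have the form~\eqref{eq:system}. Finally
adjoin $F(Y)=\sum_c c\,G_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiles}]
Put $b=\lceil\sqrt{m+1}\,\rceil$ and call a closed word {\em short} if
its perimeter is at most $3b$. Suppose that for some $k\leq m$ we have a
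table $Z_k$ on the short words such that $Z_k\equiv Z\pmod{x^k}$ and
$Z_k(c)=\nu(c)$ for all colors $c$. Such a table is trivial to give for
$k=0$. We show how to obtain $Z_{k+1}$.

Let $Y_0$ equal $Z_k$ on the short words and zero elsewhere. Let
$Y_{j+1}$ equal $Z_k$ on the short words and $F(Y_j)$ elsewhere. We
claim that, on all closed words,
\begin{equation}
\label{eq:precision}
Y_j\equiv Z\pmod{x^{\min(k,\,jb)}},\qquad
F(Y_j)\equiv Z\pmod{x^{\min(k+1,\,(j+1)b)}}.
\end{equation}
The first congruence is trivial for $j=0$, and the second one for $j$
implies the first one for $j+1$. To derive the second from the first,
compare the terms of a given layer in $F(Y_j)$ and in $F(Z)$.
\begin{enumerate}
\item If the layer has no tile, all holes have perimeter zero and the
  two terms are equal.
\item If it has a tile and all hole words are short, the terms agree
  modulo $x\cdot x^k$.
\item If some hole word is not short, the layer has more than $3b$
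  stubs, hence more than $b$ tiles. The terms agree modulo
  $x^b\cdot x^{\min(k,jb)}$.
\end{enumerate}
This proves~\eqref{eq:precision}. Since $b^2\geq k+1$ and
$F(Y_j)(c)=\nu(c)$, the values of $F(Y_{b-1})$ on the short words form a
table $Z_{k+1}$.

There are $s^{O(b)}$ short words, so $Y_0$ belongs to a system of size
$K_0=s^{O(b)}$. Given a system of size $K_j$ containing $Y_j$, apply
Lemma~\ref{lem:layer}, evaluate $F(Y_j)$ on the short words, and change
these values. This gives a system containing $Y_{j+1}$, of size
$$
K_{j+1}\leq s^{O(1)}K_j+s^{O(b)}.
$$
Hence $K_j=s^{O(b)}$ for all $j\leq b$, and $Z_{k+1}$ costs $s^{O(b)}$
operations. We do this for $k=0,\ldots,m$, each time starting from a
fresh system for $Y_0$.
\end{proof}

\section{The scalar product of two context-free series}
\label{sec:pairing}

For two series over the same alphabet write
$\langle f,g\rangle_N=\sum_{|w|=N}f(w)g(w)$.

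\begin{theorem}
\label{thm:pairing}
Let $f$ and $g$ be given by systems of size at most $s$ over an alphabet
of at most $s$ letters, and let $N\geq1$. Then $\langle f,g\rangle_N$
may be computed with $s^{O(\sqrt N)}$ ring operations.
\end{theorem}
\begin{proof}
Say $f=f_1$ and $g=g_1$. Iterating~\eqref{eq:system} expresses $f(w)$ as
a sum over planted binary trees with $|w|$ {\em nodes} and $|w|+1$ {\em
leaves}. Each edge carries an index, which is $1$ on the root edge. Each
node carries a letter, and these letters spell $w$ in symmetric order. A
leaf with parent edge $i$ has weight $\kappa_i$. A node with parent edge
$i$, left edge $j$, letter $a$ and right edge $k$ has weight
$\kappa_{ijak}$.

Take such a tree for $f$ and one for $g$, spelling the same word. Draw
them in a disk, the first hanging from the top and the second growing
from the bottom. Join corresponding nodes by edges, called {\em rungs},
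labeled with their common letter. We call the result a {\em ladder}.
Thus $\langle f,g\rangle_N$ is the total weight of the ladders with
$4N+2$ nodes and leaves.

Direct tree edges away from the roots, and rungs from the $f$-tree to
the $g$-tree. Take as tiles the $f$-nodes, $f$-leaves, $g$-nodes and
$g$-leaves, with their weights and the cyclic orders they have in a
ladder. Use two colors, with $\nu(0)=1$ and $\nu(1)=-1$, and give weight
zero to an $f$-leaf lying in a face of color $1$. A letter records the
kind, label and direction of an edge and the colors on its two sides.
This tile set has size $O(s)$.

Let $w_0$ be the boundary word formed by the two root edges, with all
colors equal to $0$. Sum over the colors of the faces that do not touch
the boundary. Each such face contributes $1$ if it contains an $f$-leaf,
and $1-1=0$ otherwise. So $Z(w_0)$ counts the uncolored diagrams in
which every inner face contains an $f$-leaf. Ladders have this property,
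since there is an $f$-leaf between any two consecutive rungs. We show
that no other diagram has it. The result then follows from
Theorem~\ref{thm:tiles} with $m=4N+2$.

Each tile has exactly one incoming tree edge. Suppose that some tree
edges form a cycle, which is then directed. Let $G$ be the part of the
diagram in the closed disk bounded by this cycle, and let $\rho$ be the
number of rungs of $G$. The incoming tree edge of each tile of $G$ lies
in $G$. Thus $G$ has $\rho$ more edges than vertices, and the cycle
encloses at least $\rho+1$ faces.

An $f$-node strictly inside the cycle has its rung and both outgoing
tree edges in $G$. An $f$-node on the cycle has one outgoing tree edge
on the cycle, and the other on the same side as its rung. Let $G$ have
$n_1$ $f$-nodes and $n_0$ $f$-leaves. Counting the edges of the $f$-kind
in $G$ by their heads and by their tails gives $n_1+n_0=n_1+\rho$. Hence
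$n_0=\rho$, and some inner face contains no $f$-leaf, a contradiction.

There is therefore no such cycle, and the tree edges form two trees
planted at the two root edges. The rungs join the nodes of one tree to
those of the other without crossing, so they respect the symmetric
order. The diagram is a ladder.
\end{proof}

\begin{corollary}
\label{cor:binary}
Over an alphabet of two letters, $\langle f,g\rangle_N$ may be computed
with $s^{O(1)}\,2^{O(\sqrt{N\log s})}$ ring operations.
\end{corollary}
\begin{proof}
Put $\lambda=\lceil\log_2s\rceil$ and write $N=\lambda N'+r$ with
$0\leq r<\lambda$. Apply Lemma~\ref{lem:morphism} to $C=A^\lambda$, with
$h$ the inclusion. Then
$$
\langle f,g\rangle_N=\sum_{|p|=r}
\langle f^{p,\varepsilon},g^{p,\varepsilon}\rangle_{N'} .
$$
The number of terms, the new alphabet and the new systems all have size
$s^{O(1)}$. The cost is $s^{O(1+\sqrt{N/\lambda})}$.
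\end{proof}

\section{Meanders and planar hypermaps}
\label{sec:count}

We make the number of loops a local weight by orienting the loops, as
Baxter, Kelland and Wu did for the Potts model~\cite{BKW}. Let
$A=\{+,-\}$ and put
$$
\eta(+,-)=t,\qquad \eta(-,+)=t^{-1},\qquad \eta(+,+)=\eta(-,-)=0 .
$$
To an arch system $P$ of order $n$ associate the series $\phi_P$,
supported on the words of length $2n$, with
$\phi_P(w)=\prod\eta(w_i,w_j)$. The product is over the arches
$\{i<j\}$ of $P$.

\begin{lemma}
\label{lem:loops}
We have $\langle\phi_P,\phi_Q\rangle_{2n}=q^{\loops(P,Q)}$, where
$q=t^2+t^{-2}$.
\end{lemma}
\begin{proof}
Read $+$ as an upward and $-$ as a downward crossing of the line. The
words that contribute are the orientations of the loops. A clockwise
half-turn has weight $t$ and a counterclockwise one has weight $t^{-1}$.
A simple closed curve makes one full turn, so its two orientations
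contribute $t^2$ and $t^{-2}$.
\end{proof}

\begin{theorem}
\label{thm:meanders}
All the numbers $M_n^{(k)}$ and $\overline M_n^{(k)}$, for
$1\leq k\leq n$, may be computed in time $2^{O(\sqrt n)}$.
\end{theorem}
\begin{proof}
Let $f$ be the sum of $\phi_P$ over all arch systems and $g$ the sum
over all rainbows. They satisfy
$$
f=1+\sum_{a,b}\eta(a,b)\,a\,f\,b\,f,\qquad
g=1+\sum_{a,b}\eta(a,b)\,a\,g\,b .
$$
Adjoining $1$, $af$ and $ag$ gives systems of bounded size. By
Lemma~\ref{lem:loops},
$$
\langle f,f\rangle_{2n}=\sum_kM_n^{(k)}q^k,\qquad
\langle f,g\rangle_{2n}=\sum_k\overline M_n^{(k)}q^k ,
$$
and Theorem~\ref{thm:pairing} applies. As Laurent polynomials in $t$,
these sums have exponents in $[-2n,2n]$ and coefficients in $[0,32^n]$.
We may therefore compute in $\mathbb Z[t]/(2^{6n},\,t^{4n+1}-1)$, where
each operation takes polynomial time. The coefficients of the $q^k$ are
then recovered from the highest power downwards.
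\end{proof}

\begin{theorem}
\label{thm:whitney}
The Whitney polynomial of a planar hypermap on $n$ points, and hence its
number of spanning hypertrees, may be computed in time
$2^{O(\sqrt{n\log n})}$.
\end{theorem}
\begin{proof}
Number the points as in Proposition~\ref{prop:line}. We use the
classical bijection sending $\beta\leq(1,\ldots,n)$ to the arch system
$P_\beta$ with the arches $\{2i,2\beta(i)-1\}$. Say that the positions
$2i-1$ and $2i$ belong to the point $i$. The following are immediate.
\begin{enumerate}
\item We have $\beta\leq\alpha$ exactly when the two ends of each arch
  of $P_\beta$ belong to the same cycle of $\alpha$.
\item The number of arches of $P_\beta$ with an odd left end is
  $z(\beta)$.
\item We have $\loops(P_\beta,P_\sigma)=z(\beta^{-1}\sigma)$.
\end{enumerate}
For $i<k$, let $c_{ik}=0$ unless the positions $i$ and $k$ belong to the
same cycle of $\alpha$. In that case let $c_{ik}=y$ if $i$ is odd and
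$c_{ik}=1$ if $i$ is even. For $1\leq i\leq j\leq2n+1$ define
$f_{i,i}=1$ and
$$
f_{i,j}=\sum_{i<k<j}c_{ik}\sum_{a,b}\eta(a,b)\,a\,f_{i+1,k}\,b\,f_{k+1,j}
\qquad(i<j).
$$
Then $f=f_{1,2n+1}$ equals
$\sum_{\beta\leq\alpha}y^{z(\beta)}\phi_{P_\beta}$, and it belongs to a
system of size $O(n^2)$. The same equations, with $c_{ik}$ the indicator
of the arches of $P_\sigma$, give $g=\phi_{P_\sigma}$.
Corollary~\ref{cor:binary} computes
$$
\langle f,g\rangle_{2n}=\sum_{\beta\leq\alpha}
y^{z(\beta)}q^{z(\beta^{-1}\sigma)}
$$
within the stated time, using the ring of the previous proof with $y$
adjoined and $y^{n+1}=0$. Every component of $(\sigma,\beta)$ is planar,
so~\eqref{eq:genus} gives
$2\kappa(\sigma,\beta)=z(\sigma)+z(\beta)+z(\beta^{-1}\sigma)-n$. Hence
this sum determines $R(\sigma,\alpha;u,v)$.
\end{proof}

\section{Hyperedges of length three}
\label{sec:networks}

For abstract $3$-uniform hypergraphs, whose hyperedges may not be cut,
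counting spanning trees is \#P-complete~\cite{Goodall}. We need a
reduction that allows for refinements and preserves planarity. In the
rest of the paper $p\geq5$ is a prime and we compute modulo $p$.

We use the Grassmann representation of hyperforests due to Caracciolo,
Sokal and Sportiello~\cite{CSS}. Attach anticommuting variables
$\psi_v,\bar\psi_v$ to each vertex $v$, except that
$\psi_0=\bar\psi_0=0$ at a {\em root} vertex $0$. Put
$$
e_{uv}=(\psi_u-\psi_v)(\bar\psi_u-\bar\psi_v),\qquad
\omega_v=e_{0v}=\psi_v\bar\psi_v .
$$
These elements commute and have square zero. By a {\em polynomial} we
mean a polynomial in them. The integral $\int dv$ extracts the
coefficient of $\omega_v$, and $\int$ alone integrates over all vertices
except the root. The factor $e_{uv}$ identifies $u$ with $v$:
$$
e_{uv}P(u)=e_{uv}P(v),\qquad \int du\;e_{uv}P(u)=P(v).
$$
It follows that a product of elements $e_{uv}$ has integral $1$ if the
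pairs $uv$ form a spanning tree, and $0$ otherwise.

For a partition $\pi$ of the positions in a list $v_1,\ldots,v_k$, let
$e_\pi$ be the product of the $e_{v_iv_j}$ over the pairs $i<j$ that are
consecutive in a part. Put $H(v_1,\ldots,v_k)=\sum_\pi e_\pi$, summing
over the noncrossing partitions. The number of spanning hypertrees of a
hypermap is then $\int\prod H$, with one factor for each hyperedge.

\begin{definition}
A {\em network} is a product of {\em hyperedges} $H(v_1,\ldots,v_k)$ and
of {\em edges} $1+we_{uv}$, of any weight $w$, in which no hyperedge
with $k>3$ contains the root. A {\em drawing} is a drawing in the plane
of the incidence graph of the factors and the non-root vertices. It must
respect the cyclic order at each hyperedge, and it may have crossings.
Its {\em size} is its number of vertices, edges and crossings.
\end{definition}

\begin{lemma}
\label{lem:planar}
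From a drawing of size $S$ we may construct, in time polynomial in $S$
and $p$, a planar hypermap on $O(pS)$ points whose number of spanning
hypertrees is a known nonzero multiple of the integral of the network.
It has no new hyperedge of length greater than two.
\end{lemma}
\begin{proof}
Since $\int dz\,(1+e_{uz})(1-e_{zv})=-e_{uv}$, we may split a vertex in
two and join the halves by a path with weights $1$ and $-1$. Call such a
path a {\em wire}. Place a copy of the root in every region of the
drawing and join the copies by wires along a spanning tree of the dual
graph. Attach each missing incidence to a copy in an adjacent region.
Insert further wires so that every crossing is between two edges of
weight $1$ that cross nothing else. The size remains $O(S)$.

Let $1,2,3,4$ be the ends of two crossing edges, in cyclic order.
Completing the square in $\sum_i4e_{zi}$ and exponentiating over
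$\mathbb Q$ gives the star-mesh identity
$\int dz\prod_i(1+4e_{zi})=16\prod_{i<j}(1+e_{ij})$. Hence
$$
(1-e_{12})(1-e_{23})(1-e_{34})(1-e_{41})\int dz\prod_{i=1}^4(1+4e_{zi})
=16(1+e_{13})(1+e_{24}),
$$
and the crossing may be replaced with a wheel. Finally,
$1+we_{uv}=H(u,v)^w$, so an edge of weight $w\in\{1,\ldots,p\}$ becomes
$w$ parallel edges. If the result is disconnected, the integral is zero
and we output $p$ parallel edges instead.
\end{proof}

Say that a network {\em realizes} a polynomial if integrating over its
other vertices gives a known nonzero multiple of that polynomial.

\begin{lemma}
\label{lem:gadget}
Every polynomial in a bounded number of vertices is realized by a
network with $O(p)$ factors, all of them edges or hyperedges of length
three.
\end{lemma}
\begin{proof}
Products and integrals of realizable polynomials are realizable. A
direct expansion gives
$$
(1-\omega_u)(1-\omega_v)(1-e_{uv})\,H(0,u,v)=1-2\omega_u\omega_v,
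$$
and taking powers we get $1+c\,\omega_u\omega_v$ for every $c$. For
commuting elements $X_1,X_2,X_3$ of square zero we have
\begin{align*}
1+X_1+X_2+X_3&=\int dz\,(1+\omega_z)\prod_i(1+\omega_zX_i),\\
1+2X_1X_2X_3&=(1+X_1+X_2+X_3)\prod_i(1-X_i)\prod_{i<j}(1+X_iX_j).
\end{align*}
Split a monomial of degree $k\geq3$ in the $\omega_v$ into three factors
of positive degree. By induction on $k$, these identities realize every
$1+c\,\omega_{v_1}\cdots\omega_{v_k}$.

Next let $L$ be an integer combination of the $\psi_v$, let $\bar L$ be
the same combination of the $\bar\psi_v$, and put $Q(L)=L\bar L$. Then
$Q(L)$ is an integer combination of the $e_{uv}$. So
$1+Q(L)=\exp Q(L)$ is a product of edges, and
$$
-Q(L)=\int dy\,\bigl(1+Q(L-\psi_y)\bigr)(1-\omega_y)
$$
is realizable. Multiplying by $Q(\psi_z-\psi_u+\psi_v)$ and integrating
over $z$ turns $\omega_z$ into $e_{uv}$. Hence $1+X$ is realizable for
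every nonconstant monomial $X$ in the $e_{uv}$, with any coefficient.
Finally, a sum of monomials $X_j$ equals
$\int dz\prod_j(1+\omega_zX_j)$.
\end{proof}

A {\em local sum} is a sum of products $\prod_jP_j$ over all values of
some {\em labels}, each ranging over a set of bounded size. Each $P_j$
is a polynomial in a bounded number of vertices and depends on a bounded
number of labels. Each label affects a bounded number of factors. Write
the labels in binary and copy them by equality constraints, so that each
bit $\xi$ occurs in two factors. Then $\xi$ may be replaced with a
vertex, because
$$
\sum_{\xi=0}^1P(\xi)P'(\xi)
=\int dz\,\bigl(P(0)+\omega_zP(1)\bigr)\bigl(\omega_zP'(0)+P'(1)\bigr).
$$
By Lemma~\ref{lem:gadget}, a local sum is thus realized by a network in
which every label and every factor has become a piece of size $O(p)$.

\begin{theorem}
\label{thm:sharpP}
Counting the spanning hypertrees of a planar hypermap is \#P-complete
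under Turing reductions, even if all hyperedges have length at most
three.
\end{theorem}
\begin{proof}
Membership in \#P is clear. Counting the solutions of a formula in
conjunctive normal form with at most three literals per clause, a {\em
$3$-CNF formula}, is \#P-complete~\cite{Valiant}. We may assume that
each variable occurs at most three times, by replacing it with copies
linked by a cycle of implications. The number of solutions is then a
local sum. By Lemmas~\ref{lem:planar} and~\ref{lem:gadget}, one query
gives its residue modulo $p$, in time polynomial in $p$ and in the
number $N$ of variables. The primes $5\leq p\leq O(N)$ determine the
number by the Chinese remainder theorem.
\end{proof}

\section{Long hyperedges}
\label{sec:long}

For a formula of size $N$ and a fixed $p$, the last proof gives a
hypermap on $O(N^2)$ points. To do better, we let a long hyperedge shift
a whole row of data by an arbitrary amount. The amount of the shift is
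visible along the entire row, and it carries $\log N$ bits, up to a
constant factor. The difficulty is to cancel all the other refinements
of the hyperedge.

Put $[uv]=\psi_u\bar\psi_v+\psi_v\bar\psi_u=\omega_u+\omega_v-e_{uv}$
and
$$
\Theta(1,2,3,4)=[13][24]-[14][23].
$$
This polynomial has degree one in the variables of each vertex. It
vanishes if its first two, or its last two, arguments coincide. The
rules $[uv][uw]=-\omega_u[vw]$ and $[uu]=2\omega_u$ give
$\int\Theta^2=12$.

Let $m$ be a word in two letters $\sa,\so$, with $4j$ letters $\so$, and
associate a vertex to each position. Let $V_m$ be the product of
$\Theta$ over the successive groups of four vertices carrying an $\so$.
Let $U_m$ be $V_m$ times the product of $\omega_v$ over the vertices
carrying an $\sa$. Extend $U$ and $V$ linearly. For two such words of
the same length, comparing degrees at each vertex gives
\begin{equation}
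\label{eq:orthogonal}
\int U_mV_{m'}=
\begin{cases}12^j&\text{if $m=m'$},\\0&\text{otherwise.}\end{cases}
\end{equation}
Define $C_0=\so\so$ and $C_{k+1}=\sa C_k-C_k\sa$.

\begin{lemma}
\label{lem:shift}
Let $W=\so\,C_{k_1}\cdots C_{k_r}\so$, with $r$ odd and all $k_i\geq1$,
and let $d$ be its degree. Let $\delta,\delta'\geq0$ and
$L=\delta+d+\delta'$. Then, for every polynomial $V$ in
$b_1,\ldots,b_d$,
\begin{multline*}
\int U_{\sa^\delta W\sa^{\delta'}}(t_1,\ldots,t_L)\;V\;
H(t_1,\ldots,t_L,b_d,\ldots,b_1)\\
=\int U_W(b_1,\ldots,b_d)\,V .
\end{multline*}
\end{lemma}
\begin{proof}
Expand the left hand side into terms $\int U_mVe_\pi$, with $m$ a word
and $\pi$ a noncrossing partition. Call the $t_i$ {\em top} vertices.
The factor $e_\pi$ identifies the vertices of each part, and the degree
in the variables of one vertex cannot exceed two. So, in a nonzero term,
a part with more than one top vertex has exactly two, both carrying
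$\so$. Moreover, a top vertex that is a singleton carries $\sa$.

Suppose that a nonzero term has a part with two top vertices, and choose
such a pair at minimal distance. As $\pi$ is noncrossing, the top
vertices between them are singletons, so they carry $\sa$. The pair thus
consists of two successive letters $\so$. These are not the letters
$\so$ numbered $2i-1$ and $2i$, since a factor $\Theta$ would vanish.
Hence they form the adjacent pair $\so\so$ of some $C_{k_i}$.

Fix a nonempty set $J\subseteq\{1,\ldots,r\}$, and consider the terms in
which $\pi$ joins the pair of $C_{k_i}$ for every $i\in J$. Merge each
such pair into one vertex. Then $\pi$ runs over all noncrossing
partitions of the shortened list. The polynomial $U_m$ becomes the
product of $\omega_v$ over the merged vertices and those carrying $\sa$,
times a polynomial in the remaining top vertices. As a function of these
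vertices, taken in order, that polynomial depends only on $J$. So the
sum over $\pi$ depends only on the word obtained from $m$ by replacing
the chosen pairs with $\sa$. This replacement turns $C_{k_i}$ into an
iterated commutator of $\sa$ with itself, which is zero. The terms
considered therefore add up to zero.

By inclusion-exclusion we may keep only the partitions joining none of
the $r$ pairs, and hence only those with at most one top vertex in each
part. A singleton top vertex contributes $\int dv\,\omega_v=1$ and may
be deleted. Summing over the sets of deleted vertices amounts to
substituting $1+\sa$ for $\sa$. This does not change the commutators, so
it gives $(1+\sa)^\delta W(1+\sa)^{\delta'}$. Each remaining top vertex
shares its part with some $b_i$, so at most $d$ of them remain. Only the
summand $W$ contributes, and only with the partition joining the $i$th
remaining top vertex to $b_i$ for each $i$.
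\end{proof}

\begin{theorem}
\label{thm:encoding}
Fix a prime $p\geq5$. Given a $3$-CNF formula with at most $N$ variables
and $N$ clauses, we may construct in polynomial time a planar hypermap
on $O(N^2/\log N)$ points whose number of spanning hypertrees is, modulo
$p$, a known nonzero multiple of the number of solutions.
\end{theorem}
\begin{proof}
As before, we may assume that each variable occurs at most three times,
at the cost of a constant factor in $N$. We may also assume that $N$ is
large. Put $\lambda=\lfloor\frac13\log_2N\rfloor$, $D=2^\lambda$ and
$M=2N$. Split the variables into $O(N/\log N)$ {\em groups} of size
$\lambda$, adding unused variables if necessary. This multiplies the
number of solutions by a known power of $2$. Number the assignments of
each group from $1$ to $D$.

Place the clauses in distinct {\em columns} $1,\ldots,M$, so that two
clauses meeting a common group are at least $D$ columns apart. This can
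be done greedily, as each clause has to avoid at most
$N+18\lambda D<M$ columns. Each column has a {\em status} bit, initially
$0$ if it holds a clause and $1$ otherwise. We treat the groups one
after another, and require all final statuses to be $1$.

{\em The labels for one group.} Mark the columns whose clauses meet the
group. A {\em symbol} is a pair of a mark bit and a status bit, and we
number the symbols from $1$ to $4$. An {\em input row} carries symbols
$s_1,\ldots,s_M$, with the prescribed marks and the statuses left by the
previous group. An {\em output row} carries symbols $s'_1,\ldots,s'_M$.

Between them is a {\em long row} of $M+D+1$ cells, each of them blank or
holding a symbol. We require that cell $1$ be blank, that cells
$D+1,\ldots,M$ be nonblank, and that among the first $D+1$ cells the
blank ones come first. For $1\leq j\leq D+1$ we also require that
exactly one of the cells $j$ and $M+j$ be blank. The long row then
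consists of $\delta$ blanks, symbols $y_1,\ldots,y_M$, and $D+1-\delta$
blanks, for some $\delta\in\{1,\ldots,D\}$.

Each nonblank cell also holds an updated symbol. For cell $j$, there is
at most one marked column $i$ with $1\leq j-i\leq D$. If there is one,
if the symbol in the cell is marked, and if assignment number $j-i$
satisfies the clause of column $i$, the update sets the status to $1$.
Otherwise it changes nothing. Let $y'_1,\ldots,y'_M$ be the updated
symbols. If $y=s$, a marked symbol in cell $j$ comes from column
$j-\delta$. So $y'$ is then $s$, updated according to assignment number
$\delta$. If we enforce $y=s$ and $y'=s'$ for all groups, the admissible
labelings correspond bijectively to the solutions of the formula.

{\em The hyperedges.} For $1\leq i\leq4$ put $E_i=C_iC_{5-i}$, which has
degree nine. The word $\sa^i\so\so\,\sa^{5-i}\so\so$ has coefficient $1$
in $E_i$ and does not occur in $E_j$ for $j<i$. Hence there are
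combinations $E_1^*,\ldots,E_4^*$ of these four words that are dual to
the $E_i$, for the scalar product making words orthonormal. Put
$$
W(y)=\so\,E_{y_1}\cdots E_{y_M}\,C_1\so,\qquad
W^*(s)=\so\,E^*_{s_1}\cdots E^*_{s_M}\,\sa\so\so\so .
$$
Give each cell of the long row nine vertices, and give the input row
$9M+5$ vertices. Join all these vertices by one hyperedge, as in
Lemma~\ref{lem:shift}, and multiply by
$$
U_{\sa^{9\delta-1}\,W(y)\,\sa^{9(D+1-\delta)-4}}\cdot V_{W^*(s)} .
$$
By Lemma~\ref{lem:shift} and~\eqref{eq:orthogonal}, the integral over
these vertices is $12^{M+1}$ if $y=s$, and zero otherwise. A second
hyperedge, on new vertices, enforces $y'=s'$ in the same way.

These factors are local sums. Indeed, label each cell further by the
nine letters it contributes to a word of the expansion. The coefficient
of these letters depends only on the labels of the cell and of its two
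neighbors. Each $\Theta$ involves the last $\so$ of one cell and the
first three of the next. In the input and output rows, the first letter
and the last four letters form two additional cells. Thus the whole
expression, apart from the long hyperedges, is a local sum, and we
replace it with a network.

{\em The drawing.} Draw the rows on concentric circles, so that the two
ends of each row are next to each other. Each long hyperedge is a star
in the annulus between two rows, and it crosses nothing. The $D+1$
constraints between the cells $j$ and $M+j$ pass across the gap between
the two ends of the long row, and cause $O(D^2)=O(N)$ crossings. Every
other connection joins neighboring cells of one row, or corresponding
cells of an output row and the next input row. The drawing therefore has
size $O(N)$ for each group, and $O(N^2/\log N)$ in total.
Lemma~\ref{lem:planar} completes the proof.
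\end{proof}

\begin{remark}
For $n=O(N^2/\log N)$ we have $\sqrt{n\log n}=O(N)$. On these hypermaps,
Theorem~\ref{thm:whitney} thus matches exhaustive search on the formula,
up to a constant in the exponent. Reductions of this kind have
traditionally been read as proofs of optimality under the exponential
time hypothesis. That hypothesis has recently been reported to be false
(see~\cite{MIT}), so we assert only the reduction, and claim no lower
bound on the running time beyond Theorem~\ref{thm:sharpP}.
\end{remark}

\begin{remark}
Three questions remain. Theorem~\ref{thm:sharpP} says nothing about a
single sequence of hypermaps, and we do not know whether meanders can be
counted in polynomial time, an open problem recorded by
Sloane~\cite{Sloane}. Theorem~\ref{thm:whitney} is confined to genus
zero, whereas the recursion in~\cite{CH} holds in every genus. Finally,
the constants in our exponents are large, and we do not know whether the
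method can be made to compete with transfer matrices at the orders
computed so far.
\end{remark}

\end{document}
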